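\documentclass[reqno]{amsart}
\usepackage{mathtools,amssymb,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dcl}{d_{\mathrm{cl}}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\sF}{\mathscr F}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\Q}{\mathrm Q}

\begin{document}

\title[The sharp range of the random field approximation]{The sharp range of the random field approximation for the thermal Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
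We determine the couplings for which the grand canonical Gibbs state of a Bose gas on the three-dimensional torus is asymptotically the coherent state quantization of a random field. For a pair interaction $\lambda v$ of positive type, $N$ particles on average, and temperatures proportional to the critical one, this happens if and only if $\lambda N^{1/3}\to0$. The threshold is the same in both phases and at the critical point. Sufficiency follows from a non-asymptotic trace norm inequality, which has a universal constant, needs no sign condition on $v$, and is linear in $\lambda$. In the mean-field scaling $\lambda=1/N$ it gives the error $N^{-2/3}$ for the state and for the Cox approximation of its point process. Deuchert, Napi\'orkowski and Ruba obtained $N^{-1/48}$ in the condensed phase with a Gaussian thermal field. In a smaller range of couplings we also give an explicit approximating field.
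\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A mixture of coherent states of a Bose field is specified by the law of a random function $\phi$. Its normally ordered correlation functions are the moments of $\phi$, and its particles form a Cox process with intensity $|\phi|^2$. In quantum optics such states are called classical \cite{Glauber,Sudarshan}. The grand canonical Gibbs state of the ideal Bose gas is classical at every temperature. Repulsion works against this property: it suppresses density fluctuations, whereas a classical state always carries at least Poisson noise. One may therefore ask how much interaction the description by a random field can tolerate.

Deuchert, Napi\'orkowski and Ruba \cite[Theorem~1]{DNR} recently gave such a description for bosons on the unit torus with the mean-field coupling $\lambda=1/N$, at a fixed fraction of the critical temperature. They showed that the Gibbs state is within $O(N^{-1/48})$, in trace norm, of the quantization of a random field made of a condensate mode and a Gaussian thermal part. The rescaled thermal part converges to what they call the Bogoliubov field, and the point process of the gas is close to a Cox process. Their proof builds on the analysis of the mean-field Gibbs state by Deuchert, Nam and Napi\'orkowski \cite{DNN}.

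In this article we find the whole range of couplings in which a random field description exists. The relevant parameter is $\theta=\beta\lambda N$, the interaction energy per particle in units of the temperature. Our first result bounds the distance from the Gibbs state to the classical states by a constant times $\theta$. Our second result shows that this distance stays bounded away from zero whenever $\theta$ does, if the temperature is proportional to the critical one. In that regime $\beta\sim N^{-2/3}$, so the threshold is $\lambda\sim N^{-1/3}$, which exceeds the mean-field coupling by a factor $N^{2/3}$. Our third result gives an explicit field for couplings almost up to $N^{-7/12}$.

Classical fields also describe the Bose gas with $\lambda\sim\beta$ in a narrow window around the critical point. There, nonlinear Gibbs measures were derived by Lewin, Nam and Rougerie \cite{LNR} and by Fr\"ohlich, Knowles, Schlein and Sohinger \cite{FKSS}. Liang \cite{Liang} gave a short derivation based on the coherent state representation of the ideal gas; see \cite{Lu} for attractive interactions. In these works the interacting and the free partition functions have a finite, nonzero limiting ratio, which is not the case here. For quantum spin systems, a result in the spirit of our first theorem is the separability of high-temperature Gibbs states \cite{BLMT}.

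Our upper bound does not use Bogoliubov theory or condensation. We write the Gibbs state as a mixture of vectors evolved for half of the imaginary time, as in White's typical thermal states \cite{White}. The potential generated by the particles is pinned by a noisy Gaussian observation, an idea from stochastic localization \cite{Eldan,EM}. We then show that the resulting vectors are nearly coherent by counting excitations, as is done in real time in \cite{Hepp,RS}. For the lower bound we exhibit a sub-Poissonian observable, in the sense of Mandel \cite{Mandel}. Its variance is obtained from first moments in perturbed Gibbs states, a strategy of \cite{LNR,DNN}, and these moments come from the energy--entropy balance inequalities \cite{FV}.

The next section fixes the notation and states the results.

\section{Setup and Main Results}

\subsection{Fock space and Hamiltonian}
Let $\Lambda=(\mathbb R/\mathbb Z)^3$, $\Lambda^*=2\pi\mathbb Z^3$, and let $\sF=\bigoplus_{n\ge0}\sF_n$ with $\sF_n=L^2_{\rm sym}(\Lambda^n)$ be the bosonic Fock space. We write $a_p$ for the annihilation operator of $\varphi_p(x)=e^{\ii p\cdot x}$, $a_x$ for the annihilation operator at $x$, $\Omega$ for the vacuum, and $\cN$ for the number operator. The additive and multiplicative second quantizations are $\dd\Gamma(\cdot)$ and $\Gamma(\cdot)$. For a coupling $\lambda>0$ and a real, even, continuous function $v$, the Hamiltonian is
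\[
\mathcal H_\lambda|_{\sF_n}=\sum_{j=1}^n-\Delta_j+\lambda\sum_{i<j}v(x_i-x_j).
\]
We often assume that the Fourier coefficients of $v$ satisfy
\begin{equation}\label{A}
\widehat v\ge0,\qquad \widehat v(0)>0,\qquad \sum_{p\in\Lambda^*}\widehat v(p)<\infty .
\end{equation}
In \cite{DNR} it is assumed in addition that $v\ge0$ and $\sum_p|p|\widehat v(p)<\infty$.

\subsection{Grand canonical Gibbs state}
Put $K=\beta(\mathcal H_\lambda-\mu\cN)$ and $G=e^{-K}/Z$ with $Z=\Tr e^{-K}$. We write $\langle A\rangle_\omega=\Tr[A\omega]$ for a state $\omega$. Under \eqref{A}, $Z$ is finite for every $\mu$, and we choose $\mu$ so that $\langle\cN\rangle_G=N$. We abbreviate
\[
\epsilon=\beta\lambda,\qquad \theta=\epsilon N,\qquad \alpha=\epsilon\widehat v(0).
\]
Asymptotic statements refer to a sequence along which
\begin{equation}\label{L}
N\to\infty,\qquad \beta/\beta_{\rm c}\to\kappa\in(0,\infty),\qquad \beta_{\rm c}=\tfrac1{4\pi}\big(\zeta(3/2)/N\big)^{2/3}.
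\end{equation}
The coupling may depend on $N$ in any way. The ideal gas is condensed for $\kappa>1$, with condensate fraction $g=1-\kappa^{-3/2}$.

\subsection{Random fields and Cox point processes}
For $\phi\in L^2(\Lambda)$ let $\Omega_\phi=e^{-\|\phi\|^2/2}e^{a^*(\phi)}\Omega$. The \textbf{quantization} of a random field with law $\bP$ on $L^2(\Lambda)$ is the state
\[
\Q(\bP)=\int|\Omega_\phi\rangle\langle\Omega_\phi|\,\dd\bP(\phi).
\]
Following Hillery \cite{Hillery}, we set
\[
\dcl(\omega)=\inf_{\bP}\|\omega-\Q(\bP)\|_1 .
\]
Measuring the positions of all particles in a state $\omega$ produces a point process $\Theta_\omega$ on $\Lambda$. For $\omega=\Q(\bP)$ it is the \textbf{Cox process} directed by $|\phi(x)|^2\dd x$. Since a measurement contracts the trace distance, the laws of two such processes satisfy
\begin{equation}\label{TV}
d_{\rm TV}(\Theta_\omega,\Theta_{\omega'})\le\tfrac12\|\omega-\omega'\|_1 .
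\end{equation}

Let $\mu^\id<0$ be the chemical potential of the ideal gas with $N$ particles on average, and let $G^\id$ be its Gibbs state. Then $G^\id=\Q(\bP^\id)$, where $\bP^\id$ is the centered complex Gaussian measure with covariance $\gamma=(e^{\beta(-\Delta-\mu^\id)}-1)^{-1}$ and zero pseudo-covariance.

For $\kappa>1$, the \textbf{Bogoliubov field} $\Psi$ of \cite{DNR} is the centered Gaussian distribution on $\Lambda$ without zero mode whose real and imaginary parts are independent, with covariances given by the Fourier multipliers $\frac12(p^2+2g\widehat v(p))^{-1}$ and $\frac12|p|^{-2}$.

\subsection{Main results part I: the approximation}

\begin{thm}[\textbf{Semiclassical approximation at arbitrary coupling}]\label{thm:upper}
Let $v$ be real and even with $\sum_p(1+|p|)|\widehat v(p)|<\infty$.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Universal bound.} There is an absolute constant $C$ such that, for all $\beta,\lambda>0$ and $\mu\in\mathbb R$ with $Z<\infty$,
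\begin{equation}\label{main}
\dcl(G)\le C\,\eta\,\langle\cN^2\rangle_G^{1/2},\qquad \eta=\beta\lambda\sum_{p\in\Lambda^*}\big(1+\beta^{1/2}|p|\big)|\widehat v(p)| .
\end{equation}
\item \textbf{Gibbs state and point process.} Assume \eqref{A}. For all $\beta\le1$, $N\ge1$ and $\lambda>0$ there is a random field, with law $\bP_N$, such that
\[
\|G-\Q(\bP_N)\|_1+d_{\rm TV}\big(\Theta_G,\Theta_{\Q(\bP_N)}\big)\le C_v\,\beta\lambda N .
\]
For $\lambda=1/N$ the right-hand side is $O(N^{-2/3})$ in the limit \eqref{L}, for every $\kappa\in(0,\infty)$.
\item \textbf{Convergence to the Bogoliubov field.} Assume \eqref{A}, $v\ge0$, $\lambda=1/N$, and \eqref{L} with $\kappa>1$. Let $\phi$ have any law $\bP_N$ with $\|G-\Q(\bP_N)\|_1\to0$, and put $z=\widehat\phi(0)$. Then $|z|^2/N\to g$ in probability, and $\beta^{1/2}e^{-\ii\arg z}(\phi-z)\to\Psi$ in distribution in $H^s(\Lambda)$ for every $s<-\frac12$.
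\end{enumerate}
\end{thm}

\subsection{Main results part II: the threshold and an explicit field}

\begin{thm}[\textbf{Sharp threshold}]\label{thm:lower}
Assume \eqref{A} and consider the limit \eqref{L}.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Failure of the approximation.} There is $C=C(v,\kappa)$ such that, if $\theta\ge\theta_0$ for some fixed $\theta_0\in(0,1]$, then
\[
\liminf_{N\to\infty}\dcl(G)\ge\exp\big(-C\theta_0^{-2/3}\big).
\]
\item \textbf{The whole range.} If also $\sum_p|p|\widehat v(p)<\infty$, then
\[
\dcl(G)\to0\quad\Longleftrightarrow\quad\lambda N^{1/3}\to0 .
\]
\item \textbf{Failure of the Cox approximation.} If $\liminf\theta\,\widehat v(0)>1$, there are $N'\in[N,N+N^{3/4}]$ such that the point process of the Gibbs state with parameters $(\beta,\lambda,N')$ stays at a positive total variation distance from the set of all Cox processes.
\end{enumerate}
\end{thm}

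The field in Theorem~\ref{thm:upper} is constructed from $e^{-K/2}$ and has no closed form. For moderate couplings one can use instead the Hartree measure
\begin{equation}\label{Hartree}
\dd\bP^{\rm H}(\phi)\propto\exp\Big(-\frac{\beta\lambda}2\iint|\phi(x)|^2v(x-y)|\phi(y)|^2\,\dd x\,\dd y+\beta(\mu-\mu^\id)\|\phi\|^2\Big)\,\dd\bP^\id(\phi).
\end{equation}

\begin{thm}[\textbf{An explicit field}]\label{thm:explicit}
Assume \eqref{A} and $\lambda\ge1/N$. In the limit \eqref{L},
\[
\|G-\Q(\bP^{\rm H})\|_1\lesssim N^{-1/3}(\lambda N)^{4/5}\sqrt{\log N}.
\]
\end{thm}

Several comments are in order.

\begin{remark}\label{rem}
\begin{enumerate}[label=(\alph*)]
\item Theorem~1 of \cite{DNR} treats $\lambda=1/N$ and $\kappa>1$, with error $N^{-1/48}$. Our fields are not Gaussian, and this freedom is what we exploit. By Theorem~\ref{thm:upper}(c), which is deduced from \cite{DNR}, they have the same scaling limit, although we only claim convergence in distribution. The explicit field \eqref{Hartree} has error $N^{-1/3}\sqrt{\log N}$ in the mean-field scaling. It also covers $\lambda\sim N^{-2/3}$ in the condensed phase, a scaling discussed but not treated in \cite{DNR}.
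\item The linear dependence on $\eta$ in \eqref{main} is optimal. Take $v\equiv1$, fix $\eta=\epsilon\le1$, choose $e^{\beta\mu}\sum_pe^{-\beta p^2}=1$, and let $\beta\to0$. The probability $\pi_n$ of finding $n$ particles tends to $c\,e^{-\epsilon n(n-1)/2}/n!$ with $c\ge1/e$, and $\langle\cN^2\rangle_G$ stays bounded. Thus $\pi_0-2\pi_1+2\pi_2\to-c(1-e^{-\epsilon})$. In a classical state this combination equals $\bE[e^{-\|\phi\|^2}(1-\|\phi\|^2)^2]\ge0$. Hence $\liminf\dcl(G)\ge(1-e^{-\epsilon})/(2e)$.
\item Three questions remain open. We do not determine the exact order of $\dcl(G)$ for one fixed potential in the limit \eqref{L}. We do not give a closed-form field in the entire range $\theta\to0$. Finally, for the point process alone we locate the threshold at $\lambda\sim N^{-1/3}$, but we do not decide the case $0<\lim\theta\,\widehat v(0)\le1$.
\end{enumerate}
\end{remark}

\subsection{Organization of the article}
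Section~\ref{sec:ideal} compares $G$ with the ideal gas. Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:explicit} are proved in Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:explicit}, respectively. Constants implied by $\lesssim$ may depend on $v$ and $\kappa$.

\section{Comparison with the ideal gas}\label{sec:ideal}

Let $\cS(\omega,\omega')=\Tr[\omega(\log\omega-\log\omega')]$. We use the Gibbs variational principle, the Golden--Thompson inequality, and the inequalities
\begin{equation}\label{entropy}
\|\omega-\omega'\|_1^2\le2\cS(\omega,\omega'),\qquad \langle F\rangle_\omega\le\cS(\omega,\omega')+\log\langle e^F\rangle_{\omega'};
\end{equation}
see \cite{OP}. In this section we assume \eqref{A}. Set
\[
m=-\beta\mu^\id,\quad e_p=\beta p^2+m,\quad n_p=\frac1{e^{e_p}-1},\quad \nu_p=n_p(1+n_p),\quad V=\sum_p\nu_p,\quad Z_1=\sum_pe^{-\beta p^2}.
\]
Then $N\le V\le N+N^2$. In the limit \eqref{L} we have $Z_1\lesssim N$, and $N\le Z_1/(e^m-1)$ gives $m\lesssim1$.

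The operator $\rho_q=\sum_pa_p^*a_{p+q}$ multiplies by $\sum_je^{-\ii q\cdot x_j}$. For $r\in\mathbb R$ define
\[
W_r=\frac\epsilon2\sum_q\widehat v(q)\,|\rho_q-r\mathbf 1_{q=0}|^2\ \ge\ \frac\alpha2(\cN-r)^2 .
\]
Expanding the square gives
\begin{equation}\label{K}
K=-\log G^\id+W_N+\delta(\cN-N)+\text{const},\qquad \delta=\alpha N-\beta\mu-m-\tfrac12\epsilon v(0).
\end{equation}
With $\cE(\omega)=\cS(\omega,G^\id)+\langle W_N\rangle_\omega$, the variational principle says that, for every state $\omega$,
\begin{equation}\label{var}
0\le\cE(G)\le\cE(\omega)+\delta\langle\cN-N\rangle_\omega .
\end{equation}

\begin{lem}\label{lem:apriori}
\begin{enumerate}[label=(\alph*)]
\item For all $\beta,\lambda,N>0$ we have $\Var_G\cN\le(N+N^2)\,v(0)/\widehat v(0)$.
\item In the limit \eqref{L}, if $\lambda\le N^{1/2}$, then
\[
\cE(G)\lesssim M,\qquad \delta^2\lesssim\epsilon M,\qquad\text{where}\quad M=(1+\lambda N)^{3/5}\log N .
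\]
\end{enumerate}
\end{lem}

\begin{proof}
In $G^\id$ we have $\langle|\rho_q-N\mathbf 1_{q=0}|^2\rangle=\sum_pn_p(1+n_{p+q})\le V$. Part (a) is therefore \eqref{var} with $\omega=G^\id$.

For (b), let $|s|\le\frac14V^{-1/2}$ and $n_p'=n_p+s\nu_p$. Since $1+n_p\le2\sqrt V$, we have $n_p'/n_p\in[\frac12,\frac32]$. Let $\omega_s$ be the product of one-mode thermal states with means $n'_p$. It has $N+sV$ particles on average. As a function of $n_p'$, the relative entropy of one mode has second derivative $1/(n_p'(1+n_p'))\le4/\nu_p$. Hence
\[
\cS(\omega_s,G^\id)\le2s^2V,\qquad \langle W_N\rangle_{\omega_s}\lesssim\epsilon V+\epsilon s^2V^2 .
\]

For a second trial state let $R=(1+\lambda N)^{1/5}$, so that $\beta R^2\lesssim1$. Replace the factors of $\omega_s$ with $|p|\le R$ by the coherent state of the constant function $z$, where $z^2=\sum_{|p|\le R}n_p'$. The mean particle number does not change. Because $mn_p\le1$, the replaced modes contribute
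\[
mz^2+\sum_{|p|\le R}\log(1+n_p)\lesssim R^3\log N
\]
to the relative entropy. By Wick's rule, the variance of each $\rho_q$ is now at most $\frac32N(1+2\sup_{|p|>R}n'_p)\lesssim N/(\beta R^2)$. The expectation of $W_N$ is thus $\lesssim\lambda N/R^2+\epsilon s^2V^2$, and $\lambda N/R^2\le R^3$.

Put $M'=\min\{M,\epsilon V\}$. Using the better of the two trial states in \eqref{var}, we get
\[
0\le\cE(G)\le C\big(M'+s^2V(1+\epsilon V)\big)+\delta sV .
\]
The choice $s=0$ bounds $\cE(G)$. The choice $s^2=M'/(16V(1+\epsilon V))$ with $s\delta\le0$ gives $\delta^2\lesssim M'(1+\epsilon V)/V\le\epsilon(1+M)$.
\end{proof}

\section{Semiclassical analysis and proof of Theorem 1}\label{sec:upper}

In Sections \ref{sec:crit}--\ref{sec:obs}, $C$ denotes absolute constants.

\subsection{A criterion for approximate classicality}\label{sec:crit}
Let $d_+$ be the trace norm distance to the convex cone $\{c\,\Q(\bP):c\ge0\}$. It is convex, positively homogeneous and $1$-Lipschitz. Hence $d_+(\int A)\le\int d_+(A)$ for Bochner integrals of trace class operators. Comparing traces shows that $\dcl\le2d_+$ on states.

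\begin{lem}\label{lem:vector}
Let $\Phi\in\sF$ lie in the domain of $\cN$, let $\phi\in L^2(\Lambda)$, and put
\[
D_1=\int\|(a_x-\phi(x))\Phi\|^2\dd x,\qquad D_2=\iint\|(a_x-\phi(x))(a_y-\phi(y))\Phi\|^2\dd x\,\dd y .
\]
Then $d_+(|\Phi\rangle\langle\Phi|)\le6(D_1+\|\Phi\|\sqrt{D_2})$.
\end{lem}

\begin{proof}
Weyl operators preserve the cone, so we may assume $\phi=0$ and $\|\Phi\|=1$. Then $D_1$ and $D_2$ are the expectations of $\cN$ and $\cN(\cN-1)$. If $D_1\ge\frac12$, the claim follows from $d_+\le1$.

Otherwise the vacuum component satisfies $|\Phi_0|^2\ge\frac12$, and $f=\Phi_1/\Phi_0$ satisfies $\|f\|^2\le2D_1\le1$. The vector $\Phi'=\Phi_0e^{a^*(f)}\Omega$ is a multiple of a coherent state, has norm at most $2$, and agrees with $\Phi$ in $\sF_0\oplus\sF_1$. The remaining components of $\Phi$ and $\Phi'$ have norms at most $\sqrt{D_2}$ and $(e^{\|f\|^2}-1-\|f\|^2)^{1/2}\le2D_1$. Thus $\||\Phi\rangle\langle\Phi|-|\Phi'\rangle\langle\Phi'|\|_1\le3(\sqrt{D_2}+2D_1)$.
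\end{proof}

\begin{lem}\label{lem:crit}
Let $B$ be a Hilbert--Schmidt operator on $\sF$ that commutes with $\cN$ and vanishes on $\sF_n$ for large $n$. Let $T$ be an operator on $L^2(\Lambda)$ with a bounded kernel. Define
\[
\partial_xB=a_xB-B\int T(x,y)a_y\,\dd y,\qquad \mathcal D_1=\int\|\partial_xB\|_2^2\,\dd x,\qquad\mathcal D_2=\iint\|\partial_x\partial_yB\|_2^2\,\dd x\,\dd y .
\]
Then $d_+(BB^*)\le6(\mathcal D_1+\|B\|_2\sqrt{\mathcal D_2})$.
\end{lem}

\begin{proof}
Let $P$ project onto finitely many Fourier modes. With Lebesgue measure on $PL^2(\Lambda)$ suitably normalized, $\int|\Omega_\psi\rangle\langle\Omega_\psi|\dd\psi=\Gamma(P)$. Therefore
\[
B\Gamma(P)B^*=\int|B\Omega_\psi\rangle\langle B\Omega_\psi|\,\dd\psi,\qquad\int\|A\Omega_\psi\|^2\dd\psi\le\|A\|_2^2
\]
for every Hilbert--Schmidt operator $A$. For $\phi=T\psi$ we have
\[
(a_x-\phi(x))B\Omega_\psi=(\partial_xB)\Omega_\psi,\qquad(a_x-\phi(x))(a_y-\phi(y))B\Omega_\psi=(\partial_x\partial_yB)\Omega_\psi .
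\]
Apply Lemma~\ref{lem:vector} to $B\Omega_\psi$, integrate over $\psi$, and use the Cauchy--Schwarz inequality. This proves the bound for $B\Gamma(P)B^*$, which tends to $BB^*$ in trace norm as $P\uparrow1$.
\end{proof}

\subsection{Paths of half length}
On $\sF_n$ we have $K=-\beta\Delta+U$, where $U(X)=\epsilon\sum_{i<j}v(x_i-x_j)-\beta\mu n$ for $X=(x_1,\dots,x_n)$. Let $\mathbb W_{X,Y}$ be the unnormalized Brownian bridge measure for the generator $\beta\Delta$, on paths $X_t=(x_1(t),\dots,x_n(t))$, $0\le t\le\frac12$, from $X$ to $Y$ in $\Lambda^n$. Let $\mathbb W^{\rm s}_{X,Y}$ be its average over the permutations of $Y$. By the Feynman--Kac formula, $G^{1/2}$ has on $\sF_n$ the nonnegative kernel
\[
k_n(X,Y)=\int I\,\dd\mathbb W^{\rm s}_{X,Y},\qquad I=Z^{-1/2}\exp\Big(-\int_0^{1/2}U(X_t)\,\dd t\Big).
\]
Put $\pi_n=\Tr_{\sF_n}G=\iint k_n^2$. Then
\[
\dd\mathbb M_n=\pi_n^{-1}\,k_n(X,Y)\,I\,\dd\mathbb W_{X,Y}\,\dd X\,\dd Y
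\]
is a probability measure on paths. It is unchanged if $\mathbb W$ is replaced by $\mathbb W^{\rm s}$, because $k_n$ is symmetric in $Y$. The next lemma is proved with the exponential conjugation of Davies \cite{Davies}.

\begin{lem}\label{lem:increment}
For $p\in\Lambda^*$, $0\le t\le\frac12$ and $k\ge1$,
\[
\|\rho_p(X_t)-\rho_p(X_{1/2})\|_{L^k(\mathbb M_n)}\le C|p|\sqrt{k\beta n}.
\]
\end{lem}

\begin{proof}
We may assume $\tau=\frac12-t>0$. Let $F(X)=\sum_jf(x_j)$ with $f$ smooth and real, and let $c=\beta n\|\nabla f\|_\infty^2$. All operators below act on $\sF_n$. We have
\[
\int e^{F(X_{1/2})-F(X_t)}\dd\mathbb M_n=\frac{\Tr[e^{-(1-\tau)K}e^{-F}e^{-\tau K}e^F]}{\Tr e^{-K}} .
\]
Now $e^{-F}Ke^F=K-D$, where $D=\beta(2\nabla F\cdot\nabla+\Delta F)+\beta|\nabla F|^2$. The first summand of $D$ generates a unitary flow, so $\|e^{sD}\|\le e^{sc}$ for $s\ge0$. By Trotter's formula, $e^{-F}e^{-\tau K}e^F$ is the strong limit of $(e^{-\tau K/l}e^{\tau D/l})^l$ as $l\to\infty$. H\"older's inequality and the lower semicontinuity of Schatten norms give
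\[
\|e^{-F}e^{-\tau K}e^F\|_{1/\tau}\le e^{\tau c}(\Tr e^{-K})^\tau .
\]
By H\"older's inequality again, the exponential moment above is at most $e^{c/2}$. Taking $f=s\cos(p\cdot x)$ and $f=s\sin(p\cdot x)$ with $s\in\mathbb R$, we see that the real and imaginary parts of the increment are sub-Gaussian with variance proxy $\beta np^2$.
\end{proof}

\subsection{A noisy observation of the potential}\label{sec:obs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Since $\|G-|\Omega\rangle\langle\Omega|\|_1\le2\langle\cN\rangle_G$, we may assume $0<\eta\le1$.

\emph{Step 1: Decomposition of $G$.} Let $v^\sharp$ have the Fourier coefficients $|\widehat v(p)|$. Let $(w,\widetilde w)$ be centered, real, jointly Gaussian fields on $\Lambda$ with
\[
\bE[w(x)w(y)]=\bE[\widetilde w(x)\widetilde w(y)]=\epsilon v^\sharp(x-y),\qquad\bE[w(x)\widetilde w(y)]=\epsilon v(x-y).
\]
This covariance is positive semidefinite and Lipschitz, so the fields exist and can be taken continuous. Define
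\[
L(X)=\exp\Big(\sum_j\widetilde w(x_j)-\frac\epsilon2\sum_{i,j}v^\sharp(x_i-x_j)\Big),\quad u_X=\epsilon\sum_jv(\cdot-x_j),\quad u_X^\sharp=\epsilon\sum_jv^\sharp(\cdot-x_j).
\]
Then $\bE L(X)=1$. Weighting the Gaussian measure by $L(X)$ shifts $(w,\widetilde w)$ by $(u_X,u_X^\sharp)$. Thus $w$ plays the role of a noisy observation of the potential $u_X$.

Put $\chi_n=(1-\eta n)_+$ and $B=G^{1/2}L^{1/2}\chi_{\cN}$. Then
\begin{equation}\label{decomp}
\bE[BB^*]=\chi_\cN^2G,\qquad\|G-\chi_\cN^2G\|_1\le2\eta\langle\cN\rangle_G .
\end{equation}
For each realization of the fields we apply Lemma~\ref{lem:crit} to $B$, with
\[
T=e^{c}\,e^{(\beta\Delta-w)/2},\qquad c=\tfrac12\big(\beta\mu+\epsilon v(0)\big)+\tfrac14\epsilon v^\sharp(0).
\]

\emph{Step 2: Path representation.} On $\sF_n$, the operator $B$ has the kernel $\chi_n\int J\,\dd\mathbb W_{X,Y}$, where $J=I\,L(X_{1/2})^{1/2}$. The kernel of $T$ is the one-particle path integral of $\exp(c-\int_0^{1/2}w(x(t))\dd t)$. Write $s_j$ for this weight evaluated on the $j$-th path. Write $J^{(j)}$ and $J^{(12)}$ for $J$ evaluated on the paths that remain after deleting the $j$-th path, respectively the first two paths. Put
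\[
R_j=s_jJ^{(j)}/J,\qquad R_{12}=s_1s_2J^{(12)}/J,
\]
\[
Q_1=\chi_n-\chi_{n-1}R_1,\qquad Q_2=\chi_n-\chi_{n-1}(R_1+R_2)+\chi_{n-2}R_{12}.
\]
Recall that $(a_x\Phi)_{n-1}=\sqrt n\,\Phi_n(x,\cdot)$. For $\Phi\in\sF_n$ it follows that
\begin{align*}
((\partial_{x_1}B)\Phi)(x_2,\dots,x_n)&=\sqrt n\int\Big(\int JQ_1\,\dd\mathbb W^{\rm s}_{X,Y}\Big)\Phi(Y)\,\dd Y,\\
((\partial_{x_1}\partial_{x_2}B)\Phi)(x_3,\dots,x_n)&=\sqrt{n(n-1)}\int\Big(\int JQ_2\,\dd\mathbb W^{\rm s}_{X,Y}\Big)\Phi(Y)\,\dd Y .
\end{align*}
Since $J\ge0$, the Cauchy--Schwarz inequality gives
\[
\Big|\int JQ_i\,\dd\mathbb W^{\rm s}_{X,Y}\Big|^2\le k_n(X,Y)\,L(Y)\int I\,Q_i^2\,\dd\mathbb W^{\rm s}_{X,Y}.
\]
Let $\|\cdot\|_{n,k}$ be the $L^k$ norm for the probability measure obtained by weighting the product of $\mathbb M_n$ and the Gaussian measure by $L(X_{1/2})$. We have shown that
\begin{equation}\label{D}
\bE\mathcal D_1\le\sum_nn\,\pi_n\|Q_1\|_{n,2}^2,\qquad\bE\mathcal D_2\le\sum_nn^2\,\pi_n\|Q_2\|_{n,2}^2 .
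\end{equation}
Under this probability measure the paths have law $\mathbb M_n$. The fields $\xi=w-u_{X_{1/2}}$ and $\widetilde\xi=\widetilde w-u^\sharp_{X_{1/2}}$ are independent of the paths and have the original joint law of $(w,\widetilde w)$.

\emph{Step 3: Estimates.} Only $n\le\eta^{-1}+2\le3/\eta$ contributes to \eqref{D}. Deleting $x_j$ from $X$ decreases $U$ by $u_X(x_j)-\epsilon v(0)-\beta\mu$, and it decreases $\log L$ by $\widetilde w(x_j)-u^\sharp_X(x_j)+\frac12\epsilon v^\sharp(0)$. By the choice of $c$,
\[
\log R_j=\int_0^{1/2}(u_{X_t}-u_{X_{1/2}})(x_j(t))\,\dd t-\Big[\int_0^{1/2}\xi(x_j(t))\,\dd t+\tfrac12\widetilde\xi\big(x_j(\tfrac12)\big)\Big].
\]
Given the paths, the bracket is a centered Gaussian variable with variance at most $\epsilon v^\sharp(0)\le\eta$. The first term is bounded in absolute value by
\[
\epsilon\sum_p|\widehat v(p)|\int_0^{1/2}|\rho_p(X_t)-\rho_p(X_{1/2})|\,\dd t .
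\]
By Lemma~\ref{lem:increment}, the $L^k$ norm of this expression is at most $C\eta\sqrt{kn}\le C\sqrt{k\eta}$. Hence $\|\log R_j\|_{n,k}\le C\sqrt{k\eta}$ for all $k\ge1$, and summing the exponential series gives
\[
\|R_j-1\|_{n,4}\le C\sqrt\eta .
\]
Moreover,
\[
\Big|\log\frac{R_{12}}{R_1R_2}\Big|=\Big|\epsilon\int_0^{1/2}v(x_1(t)-x_2(t))\,\dd t+\frac\epsilon2v^\sharp\big(x_1(\tfrac12)-x_2(\tfrac12)\big)\Big|\le\eta .
\]
Together with $|\chi_n-\chi_{n-1}|\le\eta$, this yields
\[
|Q_1|\le|1-R_1|+\eta R_1,\qquad|Q_2|\le|1-R_1|\,|1-R_2|+C\eta(R_1+R_2+R_1R_2).
\]
Therefore $\|Q_1\|_{n,2}^2\le C\eta$ and $\|Q_2\|_{n,2}^2\le C\eta^2$. Since $\bE\|B\|_2^2\le1$, Lemma~\ref{lem:crit}, \eqref{decomp} and \eqref{D} imply
\[
d_+(G)\le2\eta\langle\cN\rangle_G+6\,\bE\mathcal D_1+6(\bE\mathcal D_2)^{1/2}\le C\eta\langle\cN^2\rangle_G^{1/2}.\qedhere
\]
\end{proof}

\subsection{Point process and Bogoliubov field}

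\begin{proof}[Proof of Theorem~\ref{thm:upper}(b) and (c)]
Part (b) follows from part (a), Lemma~\ref{lem:apriori}(a) and \eqref{TV}.

For (c), put $Y_N=(N^{-1/2}z,\beta^{1/2}(\phi-z))$ and $Y=e^{\ii\vartheta}(\sqrt g,\Psi)$, where $\vartheta$ is a uniform angle independent of $\Psi$. By \cite[Theorem~1(a),(b) and Section~3.4]{DNR}, there are laws $\bP_N'$ with $\|G-\Q(\bP_N')\|_1\to0$ under which $Y_N\to Y$ in distribution in $\mathbb C\times H^{s'}$, for every $s'<-\frac12$. We transfer this convergence to $\bP_N$, using $\|\Q(\bP_N)-\Q(\bP_N')\|_1\to0$.

The unitary $e^{\ii(a(f)+a^*(f))}$ has expectation $\exp(2\ii\operatorname{Re}\langle f,\phi\rangle-\|f\|^2/2)$ in $\Omega_\phi$. Take $f=N^{-1/2}c+\beta^{1/2}h$, where $c\in\mathbb C$ and $h$ is a trigonometric polynomial of mean zero. Then $\|f\|\to0$, so the finite-dimensional distributions of $Y_N$ under $\bP_N$ converge to those of $Y$.

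Next, let $s<s'<-\frac12$, $b=(1-\Delta)^{s'}\mathbf 1(\Delta\neq0)$ and $\tau>0$. For large $N$ the operator $\Gamma(1-\tau\beta b)$ is a contraction. Its expectation in $\Omega_\phi$ is $\exp(-\tau\beta\|\phi-z\|^2_{H^{s'}})$. The mean of this quantity under $\bP_N$ therefore tends to $\bE\exp(-\tau\|\Psi\|^2_{H^{s'}})$, which tends to $1$ as $\tau\to0$. So $Y_N$ is bounded in probability in $\mathbb C\times H^{s'}$, and hence tight in $\mathbb C\times H^s$. Thus $Y_N\to Y$ in distribution. Since $g>0$, the claim follows from the continuous mapping theorem.
\end{proof}

\section{Proof of Theorem 2}\label{sec:lower}

Part (b) follows from part (a), applied along subsequences, and Theorem~\ref{thm:upper}(b). For parts (a) and (c) we treat the cases $\theta>N^{8/15}$ and $\theta_0\le\theta\le N^{8/15}$ separately. Both rely on the following quantitative form of Mandel's criterion.

\begin{lem}\label{lem:Mandel}
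Let $x\ge0$ be a bounded function on $\Lambda^*$, viewed as a Fourier multiplier. Let $\omega$ be a state with $\langle\cN^2\rangle_\omega<\infty$, and suppose that $D=\langle\dd\Gamma(x^2)\rangle_\omega-\Var_\omega\dd\Gamma(x)>0$. Then
\[
\dcl(\omega)\ge\frac{D^2}{4\|x\|_\infty^4\langle\cN^2\rangle_\omega}.
\]
If $x\equiv1$, the same bound holds for the $\ell^1$ distance between the law of $\cN$ and any mixture of Poisson laws.
\end{lem}

\begin{proof}
We may assume $\|x\|_\infty=1$. Let $A=\dd\Gamma(x)$ and $t^2=2D/\langle\cN^2\rangle_\omega$. Since $D\le\langle\cN\rangle_\omega$, we have $t^2\le2$. The operator
\[
O=\Gamma(\cos tx)-\cos\big(t(A-\langle A\rangle_\omega)\big)
\]
has norm at most $2$. Its expectation in every coherent state is nonnegative, because
\[
|\langle\Omega_\phi,e^{\ii tA}\Omega_\phi\rangle|=e^{\langle\phi,(\cos tx-1)\phi\rangle}=\langle\Omega_\phi,\Gamma(\cos tx)\Omega_\phi\rangle .
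\]
On the other hand, $0\le\cos y\le e^{-y^2/2}$ for $|y|\le\sqrt2$. Hence $\Gamma(\cos tx)\le1-\frac{t^2}2\dd\Gamma(x^2)+\frac{t^4}8\cN^2$. Using also $\cos y\ge1-y^2/2$, we find
\[
\langle O\rangle_\omega\le-\frac{t^2}2D+\frac{t^4}8\langle\cN^2\rangle_\omega=-\frac{D^2}{2\langle\cN^2\rangle_\omega}.
\]
This proves the first claim. For $x\equiv1$ the operator $O$ is a function of $\cN$, which proves the second.
\end{proof}

\subsection{Strong coupling}\label{sec:strong}
Suppose $\theta>N^{8/15}$, so that $\alpha\gtrsim N^{-7/15}$. We show that $\Var_G\cN=o(N)$. By Lemma~\ref{lem:Mandel} this gives $\liminf\dcl(G)\ge\frac14$, and also part (c) with $N'=N$.

Let $v_+=v-\widehat v(0)$, $K_n'=-\beta\Delta+\epsilon\sum_{i<j}v_+(x_i-x_j)$ and $Z_n=\Tr_{\sF_n}e^{-K_n'}$. The probability of $n$ particles is $\pi_n\propto e^{\beta\mu n-\alpha n(n-1)/2}Z_n$. We claim that
\begin{equation}\label{ratio}
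n^{-1}\le Z_n/Z_{n-1}\le Z_1e^{\epsilon v(0)}.
\end{equation}
Let $K_n''=K'_{n-1}-\beta\Delta_n$ on $\sF_{n-1}\otimes L^2(\Lambda)$. Write $Z_n$ as an average over permutations. All terms are nonnegative by the Feynman--Kac formula. Keeping only the permutations that fix $n$ gives
\[
nZ_n\ge\Tr_{\sF_{n-1}\otimes L^2}e^{-K_n'}\ge\Tr_{\sF_{n-1}\otimes L^2}e^{-K_n''}=Z_{n-1}Z_1\ge Z_{n-1}.
\]
The second step is the Peierls--Bogoliubov inequality. Indeed, in the Gibbs state of $K_n''$ the last particle is uniform and independent of the others, and $\int v_+=0$.

For the upper bound, note that $\sum_{i<j}v_+(x_i-x_j)\ge-nv(0)/2$ because $\widehat{v_+}\ge0$. By symmetry, $\langle\Phi,(K_n'-K_n'')\Phi\rangle\ge-\epsilon v(0)$ for every unit vector $\Phi\in\sF_n$. Let $\Pi_n$ be the projection onto $\sF_n$. Jensen's inequality in an eigenbasis of $K_n'$ gives
\[
e^{-\epsilon v(0)}Z_n\le\Tr[\Pi_ne^{-K_n''}]=\frac1n\sum_pe^{-\beta p^2}\Tr_{\sF_{n-1}}[e^{-K'_{n-1}}a_pa_p^*]\le\frac{Z_1+n-1}nZ_{n-1}\le Z_1Z_{n-1}.
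\]
This proves \eqref{ratio}.

Let $n_*$ maximize $\pi_n$. We compare each ratio of consecutive probabilities with the one next to $n_*$. By \eqref{ratio}, for $k\ge1$ and $n_*\pm k\ge0$,
\[
\log\frac{\pi_{n_*\pm k}}{\pi_{n_*\pm(k-1)}}\le-\alpha(k-1)+\log\big((n_*+1)Z_1\big)+\epsilon v(0).
\]
The ratio is at most $\frac12$ for $k\ge\ell:=CN^{7/15}\log(N+n_*)$. Hence $\langle(\cN-n_*)^2\rangle_G\lesssim\ell^2$. In particular $|N-n_*|\lesssim\ell$, which forces $n_*\lesssim N$. We conclude that $\Var_G\cN\lesssim N^{14/15}\log^2N$.

\subsection{Intermediate coupling}
Now let $\theta_0\le\theta\le N^{8/15}$. Implied constants may depend on $\theta_0$. Lemma~\ref{lem:apriori}(b) applies, with $M\sim\theta^{3/5}N^{2/5}\log N$. We record that
\begin{equation}\label{exponents}
\theta\lesssim M=o(N),\qquad\zeta:=\sqrt{M/N}+\sqrt\theta\,M/N=o(1),\qquad M/\sqrt\theta+M^2/N\lesssim N^{0.46}.
\end{equation}

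\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
\emph{Step 1: The observable.} Let $\Sigma=\{p:1\le\beta p^2\le L^2\}$ with $L=C_0\theta_0^{-1/3}$. We fix $C_0=C_0(v,\kappa)\ge2$ so large that $\alpha|\Sigma|\ge4$ for large $N$. Note that $|\Sigma|\sim N$ and that $1\le e_p\le L^2+m$ on $\Sigma$. Define
\[
f_p=\frac{\mathbf 1_\Sigma(p)}{\alpha|\Sigma|\nu_p},\qquad x=1+f,\qquad A=\dd\Gamma(x),\qquad\sigma^2=\sum_p\nu_pf_p(1+f_p).
\]
Then $\|f\|_\infty\lesssim1/\theta$, $\sigma^2\lesssim N$, and $\|x\|_\infty\le e^{L^2+m}$. On $\Sigma$ we have $\frac{1-n_p}{1+n_p}=1-2e^{-e_p}\ge\frac14$. Consequently,
\begin{equation}\label{gap}
\sum_px_p^2n_p-\sigma^2=N+\frac1{\alpha|\Sigma|}\sum_{p\in\Sigma}\frac{1-n_p}{1+n_p}-\frac1{\alpha^2|\Sigma|^2}\sum_{p\in\Sigma}\frac1{(1+n_p)^2}\ge N .
\end{equation}
We shall find a state close to $G$ in which $A$ has variance at most $\sigma^2+o(N)$.

\emph{Step 2: Perturbed Gibbs states.} For $0\le t\le N^{-1/2}$ let $G_t\propto e^{-K_t}$ with $K_t=K-tA$. Write $\langle\cdot\rangle_t$ for its expectation, and put $N_t=\langle\cN\rangle_t$ and $n_p^t=\langle a_p^*a_p\rangle_t$. These states are translation invariant, and all moments of $\cN$ are finite. With $F=\sum_pf_p(a_p^*a_p-n_p)$, the variational principle for $G_t$ gives
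\[
\cE(G_t)\le\cE(G)-(\delta-t)(N_t-N)+t\langle F\rangle_t-t\langle F\rangle_0 .
\]
In $G^\id$ the occupation numbers are independent geometric variables, with means at most $1$ on $\Sigma$. Hence $\log\langle e^{\pm2tF}\rangle_{G^\id}\lesssim t^2|\Sigma|\lesssim1$. By \eqref{entropy}, $t|\langle F\rangle_\omega|\le\frac12\cS(\omega,G^\id)+C$ for every state $\omega$. Also
\[
|(\delta-t)(N_t-N)|\le\tfrac12\langle W_N\rangle_t+(\delta-t)^2/\alpha .
\]
Lemma~\ref{lem:apriori}(b) now implies
\begin{equation}\label{tilt}
\cE(G_t)\lesssim M,\qquad\langle(\cN-N)^2\rangle_t\lesssim M/\epsilon\lesssim NM .
\end{equation}

\emph{Step 3: Fluctuations in the shell.} Let $P=\mathbf 1_\Sigma$ and $P^\perp=1-P$. We claim that every one-body operator $b$ with $\|b\|\le1$ and $P^\perp bP^\perp=0$ satisfies
\begin{equation}\label{shell}
\langle B^*B\rangle_t\lesssim NM,\qquad B=\dd\Gamma(b)-\Tr[b\gamma].
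\end{equation}
Splitting $b$ into real and imaginary parts, we may assume $b=b^*$. We first prove that
\begin{equation}\label{Laplace}
\big\langle e^{sB-6s^2(\cN+N)}\big\rangle_{G^\id}\le1\qquad\text{for all }s\in\mathbb R .
\end{equation}
For $|s|\ge\frac16$ this follows from $|B|\le\cN+N$. For $|s|\le\frac16$ we have $e^{sb-6s^2}-1\le sb-2s^2$, so
\[
\langle\Gamma(e^{sb-6s^2})\rangle_{G^\id}\le\int e^{s\langle\phi,b\phi\rangle-2s^2\|P^\perp\phi\|^2}\dd\bP^\id(\phi).
\]
Here $\langle\phi,b\phi\rangle=\langle P\phi,bP\phi\rangle+2\operatorname{Re}\langle P\phi,bP^\perp\phi\rangle$. The Gaussian vector $P\phi$ is independent of $P^\perp\phi$ and has covariance $P\gamma\le1$. Integrating over it alone gives
\[
\bE\,e^{2s\langle P\phi,bP\phi\rangle}\le e^{2s\Tr[b\gamma]+4s^2N},\qquad\bE\,e^{4s\operatorname{Re}\langle P\phi,bP^\perp\phi\rangle}\le e^{4s^2\|P^\perp\phi\|^2}.
\]
The first bound uses $-\log(1-y)\le y+y^2$ for $|y|\le\frac12$. The Cauchy--Schwarz inequality now gives \eqref{Laplace}.

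As in the method of mixtures \cite{PKL}, we average \eqref{Laplace} over $s$ with density proportional to $e^{-6Ns^2}$. Since $B$ commutes with $\cN$, the result is
\[
\Big\langle(2+\cN/N)^{-1/2}\exp\frac{B^2}{24(2N+\cN)}\Big\rangle_{G^\id}\le1 .
\]
By \eqref{entropy} and \eqref{tilt}, $\langle B^2/(2N+\cN)\rangle_t\lesssim M$. This proves \eqref{shell} on the subspace $\cN\le2N$. On its complement we use $B^2\le9(\cN-N)^2$ and \eqref{tilt}. Taking for $b$ a Fourier multiplier with values $\pm1$ on $\Sigma$, we obtain in particular
\begin{equation}\label{l1}
\sum_{p\in\Sigma}|n_p^t-n_p|\lesssim\sqrt{NM}.
\end{equation}

\emph{Step 4: Energy--entropy balance.} Put
\[
\check\rho_q=\rho_q-N_t\mathbf 1_{q=0},\qquad y=\delta+\alpha(N_t-N),\qquad h_p=e_p+y-tx_p .
\]
Then $\langle\check\rho_q\rangle_t=0$, and \eqref{K} gives
\[
[a_p,K_t]=\big(h_p+\tfrac12\epsilon v(0)\big)a_p+\epsilon\sum_q\widehat v(q)\check\rho_qa_{p-q}.
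\]
Fix $p$ and write $n=n_p^t$. Since $[\rho_q,a_p^*]=a^*_{p-q}$, the numbers $E=\langle a_p^*[a_p,K_t]\rangle_t$ and $E'=\langle[a_p,K_t]a_p^*\rangle_t$ satisfy $|E-h_pn|\le r_p$ and $|E'-h_p(n+1)|\le r_p$, where
\[
r_p=\epsilon\sum_q\widehat v(q)\Big(|\langle\check\rho_qa_p^*a_{p-q}\rangle_t|+n^t_{p-q}+n_p^t+1\Big).
\]
Jensen's inequality in an eigenbasis of $K_t$ gives the energy--entropy balance inequalities
\[
\frac En\le\log\frac{n+1}n\le\frac{E'}{n+1}.
\]
Combining them with $1-e^{-u}\le u$, we get
\begin{equation}\label{EEB}
n_p^t-(n_p^t+1)e^{-h_p}\le r_p,\qquad n_p^t+1-n_p^te^{h_p}\le r_p .
\end{equation}

For suitable phases $c_p$, the operator $b=\sum_{p\in\Sigma}c_p|\varphi_p\rangle\langle\varphi_{p-q}|$ satisfies
\[
\sum_{p\in\Sigma}|\langle\check\rho_qa_p^*a_{p-q}\rangle_t|=\big\langle\check\rho_q(\dd\Gamma(b)-\Tr[b\gamma])\big\rangle_t .
\]
Therefore \eqref{shell}, \eqref{tilt} and the Cauchy--Schwarz inequality give
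\begin{equation}\label{r}
\sum_{p\in\Sigma}r_p\lesssim\sqrt{NM}\,\epsilon\sum_q\widehat v(q)\langle|\check\rho_q|^2\rangle_t^{1/2}+\theta\lesssim\sqrt\theta\,M .
\end{equation}
By \eqref{l1} and \eqref{r}, some $p\in\Sigma$ has $|n_p^t-n_p|+r_p\lesssim\zeta$. For this $p$, \eqref{EEB} gives $|h_p-e_p|\lesssim\zeta$. Hence $|y|\lesssim\zeta$, and $|h_p-e_p|\lesssim\zeta$ holds for all $p\in\Sigma$. We may now solve \eqref{EEB} for $n^t_p$ and expand:
\[
n_p^t=\frac1{e^{h_p}-1}+O(r_p)=n_p-\nu_p(y-tx_p)+O(\zeta^2+r_p),\qquad p\in\Sigma .
\]
Multiply by $f_p$ and sum. Since $\sum_pf_p\nu_p=1/\alpha$ and $N_t-y/\alpha=N-\delta/\alpha$, the unknown $N_t$ cancels in $\langle A\rangle_t=N_t+\sum_pf_pn_p^t$. The error is $\lesssim\theta^{-1}(N\zeta^2+\sqrt\theta M)$. By \eqref{exponents}, uniformly in $t$,
\begin{equation}\label{response}
\langle A\rangle_t-\langle A\rangle_0=t\sigma^2+O(N^{0.46}).
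\end{equation}

\emph{Step 5: Conclusion.} By \eqref{response} and the mean value theorem, there is $t\in[0,N^{-0.52}]$ at which $\frac{\dd}{\dd t}\langle A\rangle_t=\sigma^2+O(N^{0.98})$. For this $t$,
\[
\|G_t-G\|_1^2\le2\cS(G_t,G)\le2t\big(\langle A\rangle_t-\langle A\rangle_0\big)\to0 .
\]
The derivative of $\langle A\rangle_t$ is the Duhamel variance of $A$. The inequality $\frac u2\coth\frac u2\le1+\frac{u^2}{12}$, applied in an eigenbasis of $K_t$, yields
\[
\Var_{G_t}A\le\frac{\dd}{\dd t}\langle A\rangle_t+\frac1{12}\big\langle[A,[W_N,A]]\big\rangle_t .
\]
The mode $q=0$ does not contribute to the double commutator. For $q\ne0$, the operators $[A,\rho_q]$ and $[A,[A,\rho_q]]$ are second quantizations of one-body operators $b$ with $P^\perp bP^\perp=0$ and $\Tr[b\gamma]=0$. Their one-body norms are $\lesssim\theta^{-1}$ and $\lesssim\theta^{-2}$. By the Leibniz rule, \eqref{shell} and \eqref{tilt}, the double commutator has expectation $\lesssim\theta^{-2}(\theta M+\sqrt\theta M)=o(N)$.

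Thus $\Var_{G_t}A\le\sigma^2+o(N)$. By \eqref{tilt} and \eqref{l1} we also have $\langle\dd\Gamma(x^2)\rangle_t=\sum_px_p^2n_p+o(N)$ and $\langle\cN^2\rangle_t=(1+o(1))N^2$. Lemma~\ref{lem:Mandel} and \eqref{gap} give
\[
\dcl(G)\ge\dcl(G_t)-o(1)\ge\tfrac14e^{-4(L^2+m)}-o(1).
\]
Since $L=C_0\theta_0^{-1/3}$ and $m$ is bounded in terms of $\kappa$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
By Section~\ref{sec:strong} we may assume $\theta\le N^{8/15}$. Keep $\beta$ and $\lambda$ fixed, and increase the mean particle number from $N$ to $N+N^{3/4}$. Then $m$ decreases. By \eqref{K} and Lemma~\ref{lem:apriori}(b), $\beta\mu$ increases by at least
\[
\alpha N^{3/4}-C\sqrt{\epsilon M}=(1-o(1))\,\alpha N^{3/4},
\]
where we used $M/\epsilon\lesssim N^{7/5}\log N$. The derivative of the mean particle number with respect to $\beta\mu$ is $\Var\cN$. Hence, at some intermediate $N'$,
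\[
\Var\cN\le(1+o(1))/\alpha\le(1-c)N'
\]
with $c>0$. The total number of points of a finite Cox process has a mixed Poisson law, so the last statement of Lemma~\ref{lem:Mandel} applies.
\end{proof}

\section{Proof of Theorem 3}\label{sec:explicit}

We follow Liang \cite[Section~3]{Liang} in combining the Golden--Thompson inequality with a classical trial state. The additional point is a multiplicative comparison of the partition functions, which is needed because they tend to zero.

The square of the claimed bound is comparable to $\theta M$, so we may assume that $\theta$ is small. Since $\lambda N\ge1$, we have $\theta N\gtrsim N^{1/3}\lambda N\gg M$. Let $r=N-\delta/\alpha$, so that $W_r=W_N+\delta(\cN-N)+\delta^2/(2\alpha)$. By Lemma~\ref{lem:apriori}(b), $r=(1+o(1))N$ and
\begin{equation}\label{Zq}
Z_{\rm q}:=\Tr e^{\log G^\id-W_r}=\exp\big(-\cE(G)-\delta^2/(2\alpha)\big)\ge e^{-CM}.
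\end{equation}
Let $\cW(\phi)$ be obtained from $W_r$ by replacing $\rho_q$ with the Fourier coefficients of $|\phi|^2$. Put
\[
\cW'(\phi)=\langle\Omega_\phi,W_r\Omega_\phi\rangle=\cW(\phi)+\tfrac12\epsilon v(0)\|\phi\|^2,\qquad Z_{\rm H}=\int e^{-\cW'}\dd\bP^\id .
\]
By \eqref{K}, $\dd\bP^{\rm H}=Z_{\rm H}^{-1}e^{-\cW'}\dd\bP^\id$. By joint convexity, quantization does not increase relative entropy. Therefore
\begin{equation}\label{relent}
\cS(\Q(\bP^{\rm H}),G)=\cS(\Q(\bP^{\rm H}),G^\id)+\int\cW'\dd\bP^{\rm H}+\log Z_{\rm q}\le\log(Z_{\rm q}/Z_{\rm H}).
\end{equation}

Fix $\phi$ and let $u=\epsilon v*(|\phi|^2-r)$. Then
\[
\int u\,(|\phi|^2-r)=2\cW,\qquad\|u\|_\infty^2\le2\epsilon v(0)\cW,\qquad\|\phi\|^2\le r+\sqrt{2\cW/\alpha}.
\]
Choose $s=\min\{1,(\theta N/\cW)^{1/2}\}$. This ensures $s\|u\|_\infty\le1$ and $s\|\phi\|^2\lesssim N$. Completing the square gives $W_r\ge s(\dd\Gamma(u)-r\int u)-s^2\cW$, an inequality between multiplication operators. In $\Omega_\phi$ the particles form a Poisson process, so
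\begin{align*}
\log\langle\Omega_\phi,e^{-W_r}\Omega_\phi\rangle&\le(s^2-2s)\cW+\int(e^{-su}-1+su)|\phi|^2\\
&\le-s\cW+s^2\|u\|_\infty^2\|\phi\|^2\le-(1-C\theta)\min\{\cW,\theta N\}.
\end{align*}
If $\cW\le\theta N$, then $\|\phi\|^2\lesssim N$ and hence $\cW'\le\cW+C\theta$. The Golden--Thompson and Jensen inequalities now give
\[
Z_{\rm q}\le\int\langle\Omega_\phi,e^{-W_r}\Omega_\phi\rangle\,\dd\bP^\id\le e^{C\theta}Z_{\rm H}^{1-C\theta}+e^{-\theta N/2}.
\]
By \eqref{Zq} and $\theta N\gg M$, the last term is at most $\theta Z_{\rm q}$ for large $N$. Taking logarithms, we find
\[
\log(Z_{\rm q}/Z_{\rm H})\lesssim\theta(1-\log Z_{\rm q})\lesssim\theta M .
\]
Together with \eqref{relent} and \eqref{entropy}, this proves Theorem~\ref{thm:explicit}.\qed

\end{document}
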